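\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{block}[thm]{}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\divi}{div}

\begin{document}
\title{\bf Discriminants, plane quartics\\
and moduli spaces of abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Kanev's theorem that $\A_3(1,1,d)$ and
$\A_3(1,d,d)$ are unirational for $d=2,3$. An inspection of monomials
shows that a general ternary quartic is the discriminant of a binary
quadratic with quadratic coefficients, and also differs by a square from
the discriminant of a binary cubic with linear coefficients. The first
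equation exhibits a point of order 2 on the Jacobian, and the second a
point of order 3. The quotient of the Jacobian by this point and the dual
of that quotient give the four parameterizations.
\end{abstract}

\section*{Introduction}
Let $\A_g(D)$ be the moduli space of complex abelian varieties of
dimension $g$ with a polarization of type $D$. By a theorem of Tai
\cite{Ta} it is of general type for all $D$ once $g\geq 16$, so rational
parameterizations can exist only for small $g$. In dimension three Kanev
\cite[Theorem~5.3]{K1} established unirationality for the types
$(1,1,2)$, $(1,2,2)$, $(1,1,3)$ and $(1,3,3)$, and in \cite{K2} he added
$(1,1,4)$ and $(1,4,4)$. He obtains the threefolds from Prym varieties of
coverings of elliptic curves. The proof in \cite{K1} uses Miranda's theory
of triple coverings, Atiyah's classification of vector bundles, a formula
for the differential of the Prym mapping, and a degeneration to a
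reducible curve.

A second approach goes through curves of genus 3. It is a standard fact
that a polarization is the pull-back of a principal one under an isogeny
\cite[\S4.1]{BL}. This reduces the problem to parameterizing curves of
genus 3 with a point of order 2 or 3 on the Jacobian. The moduli spaces of
such pairs are known to be rational, by Katsylo \cite{Ka} and Dolgachev
\cite{Do} for order 2, and by Bauer and Catanese \cite{BC} for order 3.
These results give the shortest earlier route to Kanev's theorem that we
know, and \cite{BC} is the work closest to ours. The part of it needed for
unirationality is its first section, which represents a general curve with
a point of order 3 as a curve of bidegree $(4,4)$ in $\PP^1\times\PP^1$
with six prescribed nodes. For this one excludes base points and triple
points by counting moduli, and then locates the nodes by a cohomological
study of an auxiliary curve of bidegree $(3,3)$.

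We follow the second approach, but use no result of these papers. Instead
we write down the two families of plane quartics
\[
h^2=uv \qquad\text{and}\qquad
q^2=a^2e^2-6abce-3b^2c^2+4ac^3+4b^3e,
\]
where $u,v,h,q$ are arbitrary quadratic forms and $a,b,c,e$ are arbitrary
linear forms in $x,y,z$. The parameter spaces are vector spaces, and the
torsion point is read off from the equation. The laborious step in both
\cite{K1} and \cite{BC} is to show that the family has general moduli.
Here it reduces to the fact that each of the ideals
\[
(x^2,\,y^2,\,z^2)\qquad\text{and}\qquad (x^3,\,x^2y,\,xy^2,\,y^3,\,z^2)
\]
contains all monomials of degree 4.

Several ingredients are classical. The relation between the first family
and points of order 2 goes back at least to Coble, see \cite{PRSS}.
Testing a normal form by its differential at one convenient point is the
method of Lasker and Wakeford, see \cite{Re}. The identity \eqref{syz}
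below is the syzygy of Eisenstein and Cayley, long associated with classes
of order 3, see \cite{Du}. An equation $uv=h^3$ is also the usual source
of points of order 3 in genus 2, see \cite{El}. Our contribution is to use
the second equation as a normal form for quartics, which makes order 3 as
easy as order 2. Remark~\ref{compare} relates it to the model of
\cite{BC}. We do not reprove the rationality theorems quoted above, nor
the results of \cite{K1} on Hurwitz spaces and Prym varieties.

Section~\ref{s1} carries out the reduction to principal polarizations. In
Section~\ref{s2} we show that the two families contain the general quartic
and construct the torsion points. The theorem is deduced in
Section~\ref{s3}.

\medskip
\noindent{\bf Notation and conventions.}
We work over $\mathbb{C}$. Varieties are reduced and irreducible, and
carry the Zariski topology. The space of forms of degree $n$ in $x,y,z$ is
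denoted by $V_n$. We view a polarization either as a homomorphism
$\theta:J\to\hat J$ to the dual abelian variety or as a Riemann form. If
its type is $(d_1,d_2,d_3)$, then $\deg\theta=(d_1d_2d_3)^2$. Its
pull-back by an isogeny $\gamma$ is
$\gamma^*\theta=\hat\gamma\circ\theta\circ\gamma$. We use the following
textbook facts, for which see \cite[Chapters 2, 8, 11]{BL} and
\cite[Chapters 6, 7]{MFK}.
\begin{enumerate}
\item[(A)] $\A_3(D)$ is a variety of dimension 6 whose points are the
isomorphism classes of polarized abelian threefolds of type $D$. A
polarized abelian scheme of this type over $T$ induces a morphism
$T\to\A_3(D)$. Multiplying polarizations by an integer $n\geq1$
identifies $\A_3(D)$ with $\A_3(nD)$.
\item[(B)] Jacobians of smooth projective curves, duals of abelian
varieties, and quotients by finite \'etale subgroups can be formed in
projective families. An isogeny and its dual have the same degree.
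\item[(C)] (Torelli.) A smooth projective curve is determined up to
isomorphism by its principally polarized Jacobian.
\end{enumerate}

\noindent{\bf Contents.}
1. Abelian threefolds with a point of prime order,\;
2. Two families of plane quartics,\;
3. Unirationality of the four moduli spaces.

\section{Abelian threefolds with a point of prime order}\label{s1}

Let $(J,\theta)$ be a principally polarized abelian threefold and let
$\eta\in J$ have prime order $d$. Let $p:J\to B=J/\langle\eta\rangle$ be
the quotient map. Define isogenies
\[
\alpha:\hat B\to J,\qquad \beta:B\to J
\]
by $\alpha=\theta^{-1}\circ\hat p$ and
$\beta\circ p=d\cdot\mathrm{id}_J$.

\begin{lem}\label{types}
The polarizations $\alpha^*\theta$ and $\beta^*\theta$ have types
$(1,1,d)$ and $(d,d^2,d^2)$ respectively. The kernels of $\alpha$ and
$\beta$ are killed by $d$.
\end{lem}
\begin{proof}
The kernel of $\alpha$ has order $\deg p=d$, and the kernel of $\beta$ is
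$p(J[d])$. This gives the last assertion. It also gives
$\deg\alpha^*\theta=d^2$, and since $d$ is prime the type of
$\alpha^*\theta$ must be $(1,1,d)$.

Write $J=W/\Lambda$, with Riemann form $E$, and fix a basis of $\Lambda$.
A suitable generator of $\langle\eta\rangle$ is represented by
$\lambda_1/d$, where $\lambda_1\in\Lambda$ has a coordinate equal to 1.
Being primitive, $\lambda_1$ belongs to a symplectic basis
$\lambda_1,\lambda_2,\lambda_3,\mu_1,\mu_2,\mu_3$ of $\Lambda$. The
lattice of $B$ has the basis
$\lambda_1/d,\lambda_2,\lambda_3,\mu_1,\mu_2,\mu_3$, and $\beta$ is
induced by multiplication by $d$ on $W$. So $\beta^*\theta$ has Riemann
form $d^2E$, which has type $(d,d^2,d^2)$ in this basis.
\end{proof}

\begin{pro}\label{reduction}
Let $(\mathcal J,\theta)$ be a principally polarized abelian scheme of
relative dimension 3 over a variety $T$, and let $d$ be a prime. Suppose
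that the induced morphism $j:T\to\A_3(1,1,1)$ is dominant and that
$\mathcal J$ has a section $\eta$ of order $d$ in every fiber. Then there
are dominant morphisms $T\to\A_3(1,1,d)$ and $T\to\A_3(1,d,d)$.
\end{pro}
\begin{proof}
The multiples of $\eta$ are $d$ disjoint sections and form a finite
\'etale subgroup of $\mathcal J$. By (B) we may therefore construct
$\alpha$ and $\beta$ over $T$. By Lemma~\ref{types} and (A), the
polarizations $\alpha^*\theta$ and $\beta^*\theta$ give morphisms
\[
T\to\A_3(1,1,d),\qquad T\to\A_3(d,d^2,d^2)\cong\A_3(1,d,d).
\]
Let $\Phi$ be either of them, and fix a point $(P,\xi)$ of $\A_3(1,1,d)$,
respectively of $\A_3(d,d^2,d^2)$. If $\Phi(s)$ is this point, then
$\mathcal J_s\cong P/K$ for one of the finitely many subgroups
$K\subset P[d]$, and $\theta_s$ is the unique polarization of $P/K$ that
pulls back to $\xi$. Thus $j$ takes finitely many values on each fiber of
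$\Phi$. Consequently
\[
\dim\Phi(T)=\dim\,(\Phi,j)(T)\geq\dim j(T)=6,
\]
and $\Phi$ is dominant by (A).
\end{proof}

\section{Two families of plane quartics}\label{s2}

\begin{block}\label{families}
For $d=2,3$ we define a vector space $S_d$ and forms $F\in V_4$,
$u,v\in V_d$ and $h\in V_2$, with coefficients polynomial in $s\in S_d$,
such that
\begin{equation}\label{key}
uv\equiv h^d \pmod F.
\end{equation}

\noindent{\bf Case $d=2$.} Let $S_2=V_2^{\oplus3}$. For $s=(u,v,h)$ put
$F=h^2-uv$.

\medskip
\noindent{\bf Case $d=3$.} Let $S_3=V_1^{\oplus4}\oplus V_2$. For
$s=(a,b,c,e,q)$ put
\[
F=\Delta-q^2,\qquad \Delta=a^2e^2-6abce-3b^2c^2+4ac^3+4b^3e.
\]
Up to the factor $-27$, $\Delta$ is the discriminant of
$at^3+3bt^2+3ct+e$. As in Cardano's solution of this cubic, put
\[
h=b^2-ac,\qquad g=a^2e-3abc+2b^3,\qquad
u=\frac{g+aq}{2},\qquad v=\frac{g-aq}{2}.
\]
Subtracting the expansions
\begin{align*}
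g^2&=4b^6-12ab^4c+9a^2b^2c^2+4a^2b^3e-6a^3bce+a^4e^2,\\
4h^3&=4b^6-12ab^4c+12a^2b^2c^2-4a^3c^3,
\end{align*}
we find
\begin{equation}\label{syz}
g^2-4h^3=a^2\Delta.
\end{equation}
Hence $4(uv-h^3)=a^2F$, which gives \eqref{key}.
\end{block}

\begin{lem}\label{dominant}
For $d=2,3$ the morphism $S_d\to V_4$, $s\mapsto F$, is dominant.
\end{lem}
\begin{proof}
It is enough to find one point of $S_d$ where the differential is
surjective. For $d=2$ the differential at $(u,v,h)=(x^2,y^2,z^2)$ is
\[
(\dot u,\dot v,\dot h)\longmapsto -y^2\dot u-x^2\dot v+2z^2\dot h.
\]
It is surjective because every monomial of degree 4 is divisible by $x^2$,
$y^2$ or $z^2$. For $d=3$ the differential at
$(a,b,c,e,q)=(0,x,y,0,z^2)$ is
\[
(\dot a,\dot b,\dot c,\dot e,\dot q)\longmapsto
4y^3\dot a-6xy^2\dot b-6x^2y\,\dot c+4x^3\dot e-2z^2\dot q.
\]
It is surjective because every monomial of degree 4 is divisible by $z^2$
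or by a cubic monomial in $x,y$.
\end{proof}

\begin{lem}\label{open}
The following conditions define a nonempty open subset $T_d\subset S_d$.
\begin{enumerate}
\item[\rm(i)] The equation $F=0$ defines a smooth quartic
$X_s\subset\PP^2$.
\item[\rm(ii)] The forms $u,v,F$ have no common zero in $\PP^2$.
\item[\rm(iii)] The form $u$ is not equal to $\ell^d$ for any
$\ell\in V_1$. In particular $u\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Conditions (i) and (ii) are open because $\PP^2$ is complete. Condition
(iii) is open because the $d$-th powers form the cone over a Veronese
surface. Since $S_d$ is irreducible, it suffices to satisfy each condition
separately. For (i) apply Lemma~\ref{dominant}. For (ii) and (iii) take
\[
(u,v,h)=(x^2+y^2,\,x^2,\,x^2+z^2)\ \text{ if } d=2,\qquad
(a,b,c,e,q)=(y,x,0,y,z^2)\ \text{ if } d=3.
\]
In the first case $u=v=0$ forces $x=y=0$. In the second case
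\[
h=x^2,\qquad u+v=2x^3+y^3,\qquad u-v=yz^2,\qquad F=y^4+4x^3y-z^4.
\]
Here $u=v=F=0$ implies $h=0$ by \eqref{key}, so again $x=y=0$. In both
cases $F(0,0,1)\neq0$, which proves (ii). In both cases $u$ contains the
monomials $x^d$ and $y^d$ but not $x^{d-1}y$, which proves (iii).
\end{proof}

\begin{pro}\label{torsion}
Let $\mathcal X\subset\PP^2\times T_d$ be the family of smooth quartics
$F=0$. Its relative Jacobian has a section $\eta$ of order $d$ in every
fiber.
\end{pro}
\begin{proof}
By (ii) the open sets $\{u\neq0\}$ and $\{v\neq0\}$ cover $\mathcal X$. By
\eqref{key} the form $h$ has no zero on their intersection. So there is an
effective Cartier divisor $Z$ on $\mathcal X$ which is empty on the first
set and is given by $h=0$ on the second. On the second set $u=h^d/v$, and
therefore
\[
\divi(u)=dZ.
\]
It follows that
$L=\mathcal O_{\mathcal X}(Z)\otimes\mathcal O_{\PP^2}(-1)$ has trivial
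$d$-th power. It defines a section $\eta$ of the relative Jacobian with
$d\eta=0$.

As $d$ is prime, it remains to show that $L|_{X_s}$ is nontrivial for
every $s\in T_d$. A nonzero form of degree less than 4 cannot vanish
identically on $X_s$. In particular $u$ does not, so $Z$ restricts to an
effective divisor $Z_s$ on $X_s$. Suppose that $L|_{X_s}$ is trivial.
Lines cut out a complete linear system on a smooth plane quartic, so
$Z_s=\divi(\ell)$ for some $\ell\in V_1$. Then $u$ and $\ell^d$ have the
same divisor on $X_s$. After rescaling $\ell$, the form $u-\ell^d$
vanishes on $X_s$. Its degree is $d<4$, so $u=\ell^d$, contrary to (iii).
\end{proof}

\begin{rem}\label{compare}
This comparison is not needed for the proof. For general $s\in S_3$ the
quartic $\Delta=0$ has three cusps, and $X_s$ is the curve $w=q$ on the
double plane $w^2=\Delta$. This is a del Pezzo surface of degree 2 with
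three singular points of type $A_2$. Its minimal resolution is the blow-up
of $\PP^1\times\PP^1$ in the six points used in \cite{BC}, and the curves
studied there belong to $|-2K|$. Thus our second family consists of the
curves of Bauer and Catanese in another model. Letting $a,b,c,e$ vary is
what allows us to test dominance at a point where $\Delta$ degenerates to
the monomial $-3x^2y^2$.
\end{rem}

\section{Unirationality of the four moduli spaces}\label{s3}

\begin{thm}[Kanev]\label{main}
For $d=2$ and for $d=3$, both $\A_3(1,1,d)$ and $\A_3(1,d,d)$ are
unirational.
\end{thm}
\begin{proof}
Let $U\subset V_4$ be the open set of smooth quartics, and consider the
morphism $U\to\A_3(1,1,1)$ given by the Jacobian. A smooth plane quartic
is canonically embedded, so by (C) the nonempty fibers are orbits of
$GL_3$. The image therefore has dimension at least $15-9=6$, and the
morphism is dominant. By Lemmas \ref{dominant} and \ref{open} the morphism
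$T_d\to U$ is dominant too.

Together with Proposition~\ref{torsion}, this shows that the relative
Jacobian of $\mathcal X\to T_d$ satisfies the hypotheses of
Proposition~\ref{reduction}. Hence $T_d$ dominates $\A_3(1,1,d)$ and
$\A_3(1,d,d)$. Since $T_d$ is a nonempty open subset of a vector space,
both are unirational.
\end{proof}

The image of a dominant morphism contains a dense open set, so the proof
also describes the general members of these moduli spaces.

\begin{cor}
Let $d=2$ or $3$. A general abelian threefold with a polarization of type
$(1,d,d)$ is isomorphic to $J(X_s)/\langle\eta_s\rangle$ for some
$s\in T_d$. A general abelian threefold with a polarization of type
$(1,1,d)$ is isomorphic to the dual of such a quotient.
\end{cor}

\end{document}
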